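\documentclass[a4paper,12pt,leqno]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\w}{\widetilde}
\newcommand{\SB}{\mathbf{B}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ord}{\operatorname{ord}}

\title{A quantitative connectedness theorem\\ for Fano varieties and Fano fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent Let $(X,B)$ be a complex projective log canonical pair of dimension $n$. If $E$ is a prime divisor over $X$, we write $Z(E)\subset X$ for its centre, $a(E)$ for its log discrepancy, and
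$$b(E):=1-a(E)\leq 1.$$
For a divisor on $X$, $b(E)$ is its coefficient in $B$. For an exceptional divisor, $b(E)>0$ means that the pair is not canonical along $Z(E)$.

Suppose that $-(K_X+B)$ is ample. The connectedness theorem of Koll\'ar and Shokurov \cite[Th.~17.4]{flips}, in the form given by Ambro \cite[Th.~6.6]{ambro}, says that \emph{the centres of the divisors with $b(E)=1$ have a point in common}. Its later extensions \cite{HH,birkar,FS} also concern only the non-klt locus.

Nothing similar can hold in general when $b(E)<1$. For instance, take any smooth projective toric surface, with invariant curves $D_i$ and an ample divisor $\sum h_iD_i$ with all $h_i>0$, and set $B=\sum(1-\varepsilon h_i)D_i$. Then $-(K_X+B)$ is ample, while $B$ can have any number of disjoint components with coefficient close to $1$.

In this example $-(K_X+B)$ is very small. We show that as soon as it dominates an ample \emph{Cartier} divisor, there is a connectedness theorem for all values of $b(E)$.

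\begin{thm}\label{main}
Let $\pi\colon X\to T$ be a contraction of normal projective varieties, where $T$ may be a point, and let $X_t$ be a fiber. Let $(X,B)$ be a pair which is log canonical near $X_t$. Suppose that there is a $\pi$-ample Cartier divisor $H$ such that $-(K_X+B+H)$ is $\pi$-nef.

Then for any prime divisors $E_1,\dotsc,E_m$ over $X$ whose centres meet $X_t$, there is a probability measure $p$ on $X_t$, with finite support, such that
$$p\bigl(Z(E_i)\bigr)\geq b(E_i)\qquad\text{for }i=1,\dotsc,m.$$
\end{thm}

Thus a random point lies on each centre with probability at least its coefficient. If all the $b(E_i)$ equal $1$, we get back a common point. Summing over $i$ gives the following.

\begin{corollary}\label{disjoint}
In the setting of Th.~\ref{main}, if no point of $X_t$ lies on more than $r$ of the centres $Z(E_i)$, then $\sum_i b(E_i)\leq r$. In particular $\sum_i b(E_i)\leq 1$ when the centres are pairwise disjoint.
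\end{corollary}

For example, let $X$ be a log canonical Fano variety with $-K_X\equiv rH$, where $H$ is Cartier and $r\geq1$. Then $\sum_x(1-\operatorname{mld}_xX)\leq 1$ for every finite set of points of $X$.

Our motivation comes from the problem of bounding the Picard number $\rho_X$ of a Fano manifold. Casagrande's approach \cite{codim,numerical} starts from the fact that a Fano manifold contains few numerically independent disjoint divisors, and it has led to the sharp bound $\rho_X\leq 18$ in dimension $4$ \cite{twelve}. In dimension $n$ the expected bound is $9n/2$. For toric varieties one has $\rho_X\leq 2n$ \cite{vertices,HN}. The proofs rest on the integrality of the anticanonical polytope, which forces the invariant divisors to concentrate at few fixed points. Theorem \ref{main} shows that a concentration principle of this kind holds without a torus action (see Rem.~\ref{toric}).

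We do not prove the bound $9n/2$. What we obtain are bounds, linear in $n$, for quantities whose standard estimates involve the Picard number. The model is Shokurov's inequality $\sum b_i\leq n+\rho_X$ for the coefficients of a boundary, proved in \cite{BMSZ} for $\Q$-factorial log canonical pairs with $-(K_X+B)$ nef. Under our hypothesis the term $\rho_X$ disappears when the boundary has simple normal crossings (snc), and a quadratic version holds in general.

\begin{corollary}\label{mass}
In the setting of Th.~\ref{main}, let $b_1,\dotsc,b_m$ be the coefficients of the components of $B$ which meet $X_t$.
\begin{enumerate}[$(a)$]
\item If $X$ is $\Q$-factorial, then $\sum b_i^2\leq n$.
\item If $X$ is smooth and $B$ has snc support, then $\sum b_i\leq n$.
\end{enumerate}
\end{corollary}

Both bounds are attained by $n$ general hyperplanes in $\pr^n$.

For a Fano fibration with Cartier canonical divisor, the hypothesis of Th.~\ref{main} is automatic for boundaries pulled back from the base. This bounds the number of components of a degenerate fiber, and hence its contribution to $\rho_X$.

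\begin{corollary}\label{fibers}
Let $X$ be a $\Q$-factorial projective $n$-fold with Gorenstein canonical singularities, and $\pi\colon X\to T$ a contraction onto a curve with $-K_X$ $\pi$-ample. Let $\pi^*t=\sum m_iF_i$ be a fiber, and $c$ its log canonical threshold. Then
$$\sum m_i^2\leq n/c^2.$$
If $X$ is smooth and the fiber has snc support, then $\sum m_i\leq n\cdot\max m_i$.
\end{corollary}

For semistable degenerations, where all $m_i=1$, the bound follows from Loginov's theorem that the dual complex is a simplex, and it is sharp \cite{loginov}.

Theorem \ref{main} comes from a property of adjoint divisors which needs no assumption on the sign of $K_X$. Its simplest form is the following.

\begin{thm}\label{adjoint}
Let $X$ be a smooth projective $n$-fold, $H$ an ample Cartier divisor, and $B$ a boundary with snc support, such that $K_X+B+H$ is pseudo-effective.

Then there are an $\R$-divisor $B'=\sum b_i'D_i$ with $0\leq B'\leq B$ and a probability measure $p$ on $X$, such that $K_X+B'+H$ is pseudo-effective and $p(D_i)\geq b_i'$ for every $i$. In particular $\sum b_i'\leq n$.
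\end{thm}

On a Fano manifold the natural choice is $H=-K_X$, which leaves no room for a boundary in the absolute case of Th.~\ref{main}. The method still gives information on every Fano manifold.

\begin{corollary}\label{fano}
Let $X$ be a Fano manifold of dimension $n$, and $D=\sum D_i$ an snc divisor with $\kappa(D)\geq 1$. Then there is a non-zero effective divisor $M=\sum m_iD_i$ such that $|M|$ has no fixed components and $\sum m_i\leq n\cdot\max m_i$.
\end{corollary}

This already fails for weak del Pezzo surfaces, as one sees from a fiber of a ruling given by a chain of curves with self-intersections $-1,-2,-1$.

\medskip

The proofs have two ingredients. The first applies at a zero-dimensional log canonical centre: there the boundary components which miss the centre can be discarded without creating a base point (Lemma \ref{point}). This is the only place where it matters that $H$ is Cartier. We lower the multiple of $H$ one step at a time, an idea borrowed from Popa and Schnell \cite{PS}; see also the extension theorems in \cite{EP}. A Mori-theoretic counterpart is the rational curve of degree at most one through an isolated non-klt point, found by Fujino and Hashizume \cite{FH}.

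The second ingredient reduces the general case to this one, although the pair may well be klt. We minimize a linear function of the boundary, using the finite generation theorem of \cite{BCHM} and polytopes like those of \cite{CL}. Comparing two minimizers produces a smaller log canonical centre, at the price of increasing some coefficients. Convexity then shows that this increase is harmless.

\subsection*{Notation and terminology}

We work over $\mathbb{C}$, and follow \cite{KM} for singularities of pairs. In a pair $(X,B)$, the divisor $B$ is an effective $\Q$-divisor. A \emph{boundary} is a $\Q$-divisor with coefficients in $[0,1]$. A \emph{contraction} is a surjective morphism with connected fibers between normal projective varieties.

For a $\Q$-divisor $\Theta$ we write $\Theta=\Theta^+-\Theta^-$, with $\Theta^{\pm}$ effective and without common components. We denote by $\SB(D)$ the stable base locus of a $\Q$-divisor $D$. Thus, for an irreducible subvariety $W$, we have $W\not\subset\SB(D)$ if and only if $D\sim_{\Q}N\geq0$ with $W\not\subset\Supp N$.

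Let $Y$ be a smooth projective variety and $B$ a boundary with snc support. A \emph{stratum} of $B$ is an irreducible component of an intersection of components of coefficient $1$. We count $Y$ itself as a stratum.

Let $\Theta$ be a $\Q$-divisor on $Y$, and $W\subseteq Y$ an irreducible subvariety. We say that $\Theta$ is \emph{adapted to $W$} if:
\begin{enumerate}[$(i)$]
\item $\Theta^+$ has snc support, and its components which meet $W$ have coefficient at most $1$;
\item $W\not\subset\Supp\Theta^-$, and $W$ is either $Y$ or an irreducible component of an intersection of components of $\Theta$ of coefficient $1$.
\end{enumerate}

A \emph{weight} on $Y$ is a function $\mu$ from the set of prime divisors of $Y$ to $\R_{\geq0}$, with finite support. We extend it linearly to $\R$-divisors. Given a morphism $f\colon Y\to X$ and a point $x\in X$, we set
$$\mu[x]:=\sum_{D\,:\,x\in f(D)}\mu(D).$$

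\subsection*{Preliminary results}

\begin{remark}\label{lift}
Let $Y$ be smooth and projective, $\Delta$ a boundary with snc support, $W$ a stratum of $\Delta$, and $M$ a Cartier divisor such that $M-K_Y-\Delta$ is ample. Then the restriction $H^0(Y,M)\to H^0(W,M_{|W})$ is surjective.

Indeed, if $W\neq Y$, choose a component $S\supset W$ of coefficient $1$. Decreasing slightly the coefficients of $\Delta-S$, we get $H^1(Y,M-S)=0$ by Kawamata--Viehweg vanishing. Then we continue on $S$, with the boundary $(\Delta-S)_{|S}$.
\end{remark}

\begin{remark}\label{resolution}
Let $Y$ be smooth and projective, and $\Theta=B-N$, where $B$ and $N$ are effective $\Q$-divisors and $B$ has snc support. There is a projective log resolution $\sigma\colon\w{Y}\to Y$ of $B+N$ which is an isomorphism over $Y\smallsetminus\Supp N$. Define $\w{\Theta}$ by
$$K_{\w{Y}}+\w{\Theta}=\sigma^*(K_Y+\Theta).$$
Every $\sigma$-exceptional prime divisor has centre in $\Supp N$. Hence its coefficient in $\w{\Theta}$ is strictly smaller than $1$, provided that its centre is not contained in a component of $B$ of coefficient $>1$. Moreover, since $Y$ is smooth, there is an effective exceptional divisor $F$ such that $-F$ is $\sigma$-ample.
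\end{remark}

\begin{lemma}\label{improve}
Let $Y$ be smooth and projective, $\Theta$ a $\Q$-divisor adapted to $W$, and $L$ a $\Q$-divisor. Let $k$ be a positive integer such that $k\Theta$ and $kL$ are integral and $k(K_Y+\Theta+L)\sim0$. Let $P$ be a Cartier divisor such that $\ol_W(P)$ is trivial and $L+P$ is ample.

Then there is a $\Q$-divisor $\Theta'$, adapted to $W$, such that:
\begin{enumerate}[$(a)$]
\item $k\Theta'$ is integral and $k(K_Y+\Theta'+L)+P\sim0$;
\item $\Theta'\leq\Theta^+$, with strict inequality along every component of $\Theta$ of coefficient $>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Rem.~\ref{resolution} to $\Theta=\Theta^+-\Theta^-$. Let $S$ be the sum of the components of $\Theta$ of coefficient $1$, and let $\w{S}$ and $\w{W}$ be the strict transforms of $S$ and $W$. For a small rational $\varepsilon>0$ we have
$$M:=\sigma^*P+\w{S}-\lfloor\w{\Theta}\rfloor\ \sim_{\Q}\ K_{\w{Y}}+\bigl(\w{S}+\{\w{\Theta}\}+\varepsilon F\bigr)+\bigl(\sigma^*(L+P)-\varepsilon F\bigr).$$
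The first bracket is a boundary with snc support, having $\w{W}$ as a stratum, and the second one is ample.

A prime divisor which meets $\w{W}$ either is a component of $\w{S}$, or has coefficient $<1$ in $\w{\Theta}$. Therefore $\w{S}-\lfloor\w{\Theta}\rfloor$ is effective near $\w{W}$, and its support does not contain $\w{W}$. It follows that $M_{|\w{W}}$ has a non-zero section, which extends to $\w{Y}$ by Rem.~\ref{lift}. Pushing forward its divisor, we get
$$P+S-\lfloor\Theta\rfloor\sim N\geq0,\qquad W\not\subset\Supp N.$$
Set $\Theta':=\Theta+\frac1k(S-\lfloor\Theta\rfloor-N)$, so that $(a)$ holds.

Let $\theta$ be the coefficient of $\Theta$ along a prime divisor. The corresponding coefficient of $S-\lfloor\Theta\rfloor$ is negative if $\theta>1$, zero if $0\leq\theta\leq1$, and equal to $\lceil-\theta\rceil\leq-k\theta$ if $\theta<0$. This gives $(b)$. Finally $\Theta'=\Theta$ near the generic point of $W$, so $\Theta'$ is adapted to $W$.
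\end{proof}

We use this lemma twice. The first application removes the non log canonical part of a divisor, when it is disjoint from $W$.

\begin{lemma}\label{truncate}
Let $Y$ be smooth and projective, $\Theta$ a $\Q$-divisor adapted to $W$, and $L$ an ample $\Q$-divisor with $K_Y+\Theta+L\sim_{\Q}0$. Let $C$ be the boundary obtained from $\Theta^+$ by lowering to $1$ all coefficients greater than $1$. Then $W\not\subset\SB(K_Y+C+L)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{improve} repeatedly, with $P=0$ and a fixed sufficiently divisible $k$. At each step the coefficients greater than $1$ drop by at least $1/k$. After finitely many steps we reach $\Theta'\leq C$ which agrees with $C$ near the generic point of $W$, and $K_Y+C+L\sim_{\Q}C-\Theta'$.
\end{proof}

\begin{lemma}\label{point}
Let $f\colon Y\to X$ be a morphism of projective varieties with $Y$ smooth, $H$ an ample Cartier divisor on $X$, and $A$ an ample $\Q$-divisor on $Y$. Let $B$ be a boundary on $Y$ with snc support, and $u$ a zero-dimensional stratum of $B$. Set $x:=f(u)$, and let $B_x$ be the part of $B$ supported on the components whose image contains $x$.

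If $u\notin\SB(K_Y+B+f^*H+A)$, then $u\notin\SB(K_Y+B_x+f^*H+A)$.
\end{lemma}

\begin{proof}
Write $K_Y+B+f^*H+A\sim_{\Q}N\geq0$ with $u\notin\Supp N$. For $j\gg0$ there is $G\in|jH|$ which contains $f(\Supp(B-B_x))$ but not $x$. Then $\Theta:=B-N-f^*G$ is adapted to $u$, we have $\Theta\leq B_x$, and for $k$ sufficiently divisible
$$k\bigl(K_Y+\Theta+c\,f^*H+A\bigr)\sim0,\qquad\text{where }c=j+1.$$
As long as $c>1$, we can apply Lemma \ref{improve} with $L=c\,f^*H+A$ and $P=-f^*H$. Indeed $L+P$ is ample, and every line bundle on the point $u$ is trivial. This gives a new divisor $\Theta\leq B_x$, adapted to $u$, which satisfies the same relation with $c-\frac1k$ in place of $c$. After $jk$ steps we have $c=1$, and then $K_Y+B_x+f^*H+A\sim_{\Q}B_x-\Theta$, which is effective and does not contain $u$.
\end{proof}

For the relative case we need a standard form of Izumi's inequality.

\begin{remark}\label{izumi}
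Let $\pi\colon X\to T$ be a contraction, $H$ a $\pi$-ample Cartier divisor, $t\in T$, and $E$ a prime divisor over $X$ whose centre meets $X_t$. If $\dim T>0$, let $S$ be a prime divisor over $X$ with centre contained in $X_t$. If $T$ is a point, set $\ord_S:=0$. Then there is a constant $\gamma$ such that
$$\ord_EN\leq\gamma\,(c+\ord_SN)$$
for every rational $c>0$ and every effective $\Q$-Cartier divisor $N$ with $N\sim_{\Q}cH$ over a neighborhood of $t$.

To see this, consider the normal variety $\operatorname{Spec}_T\bigoplus_{d\geq0}\pi_*\ol_X(dH)$, and its vertex $o$ over $t$. For a section $s$ of degree $d$, set $v_S(s)=d+\ord_Ss$ and $v_E(s)=d+\ord_Es$. These formulas define divisorial valuations. The centre of $v_S$ is $o$. The centre of $v_E$ contains $o$, so on the local ring at $o$, $v_E$ is bounded above by a divisorial valuation centred at $o$. Now $v_E\leq\gamma v_S$ by Izumi's theorem \cite{izumi,rees}, which says that any two divisorial valuations centred at a normal point are linearly comparable.
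\end{remark}

\subsection*{Reducing the boundary}

All our results follow from the next statement.

\begin{proposition}\label{key}
Let $f\colon Y\to X$ be a morphism of projective varieties with $Y$ smooth, $H$ an ample Cartier divisor on $X$, $A$ an ample $\Q$-divisor on $Y$, and $\mu$ a weight on $Y$. Let $B$ be a boundary on $Y$ with snc support, and $W$ a stratum of $B$ such that
$$W\not\subset\SB(K_Y+B+f^*H+A).$$
Then there is a boundary $B'\leq B$, having $W$ as a stratum, such that
$$W\not\subset\SB(K_Y+B'+f^*H+A)\quad\text{and}\quad\mu(B')\leq\eta:=\max_{x\in f(W)}\mu[x].$$
\end{proposition}

We argue by induction on $\dim W$, for all the data at once. If $W$ is a point, we take $B'=B_x$ as in Lemma \ref{point}. So we assume that $\dim W>0$.

Let $\mathcal{L}$ be the set of pairs $(B',a)$, where $a\in[0,1]$ and $B'$ is an $\R$-divisor with $0\leq B'\leq B$ which agrees with $B$ near the generic point of $W$. We say that a rational point of the polytope $\mathcal{L}$ is \emph{good} if
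$$W\not\subset\SB\bigl(K_Y+B'+f^*H+(1+a)A\bigr).$$

\begin{step}\label{s1}
The good points are the rational points of a rational polytope $\mathcal{P}\subseteq\mathcal{L}$.
\end{step}

\begin{proof}[Proof of step \ref{s1}]
Let $(B_i,a_i)$, $i=1,\dotsc,q$, be the vertices of $\mathcal{L}$. Choose general effective divisors $A'\sim_{\Q}f^*H+A$ and $A''\sim_{\Q}A$, with small coefficients. The pairs $(Y,A'+B_i+a_iA'')$ are dlt and have the common ample part $A'$. By \cite[Cor.~1.1.9]{BCHM}, for $k$ sufficiently divisible the ring
$$\bigoplus_{(d_1,\dotsc,d_q)\in\mathbb{N}^q}H^0\Bigl(Y,\ \sum_id_ik\,(K_Y+A'+B_i+a_iA'')\Bigr)$$
is generated by finitely many homogeneous elements.

Each non-zero multidegree determines a convex combination of the vertices, hence a point of $\mathcal{L}$. Let $\mathcal{P}$ be the convex hull of the points given by the generators which do not vanish identically on $W$. Since $W$ is irreducible, a graded piece contains a section not vanishing on $W$ if and only if it contains a monomial in these generators. This gives the statement.
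\end{proof}

Since $(B,a)\in\mathcal{P}$ for all $a\in[0,1]$, we can define
$$m(a):=\min\{\mu(B')\,|\,(B',a)\in\mathcal{P}\}.$$
This function is continuous and piecewise affine, and for rational $a$ the minimum is attained at a rational point. We have to show that $m(0)\leq\eta$. By continuity, it is enough to prove that $m(a)\leq\eta$ for every rational $a>0$ such that $m$ is affine on $[0,2a]$. We fix such an $a$, and set $L:=f^*H+(1+a)A$.

\begin{step}\label{s2}
There are $\Q$-divisors $\Theta$ and $\Gamma$ on $Y$ such that:
\begin{enumerate}[$(a)$]
\item $K_Y+\Theta+L\sim_{\Q}0$ and $\mu(\Theta^+)\leq m(a)$;
\item $N:=B-\Theta$ is effective, and $W\not\subset\Supp N$;
\item $\Gamma\sim_{\Q}2aA$ and $\Supp\Gamma\subseteq\Supp N$.
\end{enumerate}
\end{step}

\begin{proof}[Proof of step \ref{s2}]
For $i=0,2$, choose a good point $(B^{(i)},ia)$ with $\mu(B^{(i)})=m(ia)$, and write
$$K_Y+B^{(i)}+f^*H+(1+ia)A\sim_{\Q}N^{(i)}\geq0,\qquad W\not\subset\Supp N^{(i)}.$$
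Set $\Theta_i:=B^{(i)}-N^{(i)}$, $\Theta:=\frac12(\Theta_0+\Theta_2)$, and $\Gamma:=\Theta_0-\Theta_2$.

We have $\mu(\Theta^+)\leq\frac12(m(0)+m(2a))=m(a)$, which gives $(a)$. The divisors $B-\Theta_0$ and $B-\Theta_2$ are effective and do not contain $W$. Their average is $N$ and their difference is $-\Gamma$, so $(b)$ and $(c)$ follow.
\end{proof}

We now move $\Theta$ in the direction $\Gamma$ until a smaller stratum appears.

\begin{step}\label{s3}
There are a rational number $\tau\geq0$ and a $\Q$-divisor $\Theta^*$ on $Y$, which agrees with $B$ near the generic point of $W$, such that
$$K_Y+\Theta^*+L\sim_{\Q}0,\qquad\Theta^*\leq(\Theta+\tau\Gamma)^+,\qquad\mu\bigl((\Theta^*)^+\bigr)\leq\eta.$$
\end{step}

\begin{proof}[Proof of step \ref{s3}]
Apply Rem.~\ref{resolution} to $\Theta=B-N$, and let $\w{W}\subseteq\w{Y}$ be the strict transform of $W$. All exceptional divisors have coefficient $<1$ in $\w{\Theta}$. Hence for a small rational $\varepsilon>0$, all coefficients of $\w{\Theta}+\varepsilon F$ are at most $1$, and
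$$\w{A}:=(1+a)\sigma^*A-\varepsilon F$$
is ample. By step \ref{s2}$(c)$, the divisors $\w{\Theta}$, $F$, and $\sigma^*\Gamma$ are supported on a common snc divisor.

The support of $\sigma^*\Gamma$ does not contain $\w{W}$, and its restriction to $\w{W}$ is nef and big. As $\dim\w{W}>0$, some component of $\sigma^*\Gamma$ with positive coefficient must meet $\w{W}$. Thus there is a largest $\tau\geq0$ such that all the components of $\w{\Theta}+\varepsilon F+\tau\sigma^*\Gamma$ which meet $\w{W}$ have coefficient at most $1$. This number is rational, and for this value some component $D$ of $\sigma^*\Gamma$ which meets $\w{W}$ has coefficient exactly $1$. Let $V$ be an irreducible component of $D\cap\w{W}$, so that $\dim V=\dim W-1$.

Choose an effective $G\sim_{\Q}2aA$ whose support does not contain $\sigma(V)$, and set
$$\Psi:=\w{\Theta}+\varepsilon F+\tau\sigma^*(\Gamma-G).$$
Then $\Psi$ is adapted to $V$, and $K_{\w{Y}}+\Psi+\sigma^*f^*H+\w{A}\sim_{\Q}0$. By Lemma \ref{truncate} there is a boundary $C\leq\Psi^+$, having $V$ as a stratum, such that
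$$V\not\subset\SB(K_{\w{Y}}+C+\sigma^*f^*H+\w{A}).$$

We apply the induction hypothesis to $f\circ\sigma$, $\w{A}$, $C$, $V$, and the weight $\w{\mu}:=\mu\circ\sigma_*$. Notice that $\w{\mu}[x]=\mu[x]$ for all $x\in X$, and that $f(\sigma(V))\subseteq f(W)$. We get a boundary $C'\leq C$, having $V$ as a stratum, such that $\w{\mu}(C')\leq\eta$ and
$$K_{\w{Y}}+C'+\sigma^*f^*H+\w{A}\sim_{\Q}N'\geq0,\qquad V\not\subset\Supp N'.$$
Set $\Theta^*:=\sigma_*(C'-N')$. The three displayed properties follow by pushing forward.

Finally, every prime divisor containing $\w{W}$ contains $V$. Such a divisor does not occur in $N'$, and has the same coefficient in $C'$ as in $\Psi$. Since $\sigma$ is an isomorphism over the generic point of $W$, $\Theta^*$ agrees with $B$ there.
\end{proof}

\begin{step}\label{s4}
We have $m(a)\leq\eta$.
\end{step}

\begin{proof}[Proof of step \ref{s4}]
For a rational $s\in(0,1)$ set $\Theta_s:=(1-s)\Theta+s\Theta^*$. We claim that $\Theta_s\leq B$ for $s$ small. Along a prime divisor which is not a component of $\Gamma$, we have $\Theta^*\leq\Theta^+\leq B$. Along each of the finitely many components of $\Gamma$, we have $\Theta<B$ by step \ref{s2}$(c)$. This proves the claim.

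Moreover $\Theta_s$ agrees with $B$ near the generic point of $W$, and $K_Y+\Theta_s^++L\sim_{\Q}\Theta_s^-$. Hence $(\Theta_s^+,a)$ is a good point of $\mathcal{L}$, and
$$m(a)\leq\mu(\Theta_s^+)\leq(1-s)\mu(\Theta^+)+s\,\mu\bigl((\Theta^*)^+\bigr)\leq(1-s)m(a)+s\eta.$$
Therefore $m(a)\leq\eta$, and Prop.~\ref{key} is proved.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}

We may assume that the $E_i$ are distinct. For $x\in X_t$, let $\chi_x\in\{0,1\}^m$ record which of the centres $Z(E_i)$ contain $x$. We have to show that the vector $(b(E_i))_i$ lies in the closed convex set
$$\operatorname{conv}\{\chi_x\,|\,x\in X_t\}-\R^m_{\geq0}.$$
By separation, this amounts to proving that for all $\mu_1,\dotsc,\mu_m\geq0$
\stepcounter{thm}
\begin{equation}\tag{\thethm}\label{weighted}
\sum_i\mu_i\,b(E_i)\leq\eta:=\max_{x\in X_t}\ \sum_{i\,:\,x\in Z(E_i)}\mu_i.
\end{equation}

Adding to $H$ a pull-back from $T$, we may assume that $H$ is ample.

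If $\dim T>0$, we may also assume that there is a prime divisor $S$ over $X$ with $b(S)=1$ and $Z(S)\subseteq X_t$. Indeed, let $\lambda\geq0$ be the log canonical threshold of the ideal $\mathfrak{m}_t\ol_X$ with respect to $(X,B)$, near $X_t$. Take $r>\lambda$ general members $G_1,\dotsc,G_r$ of a linear system on $T$ with base ideal $\mathfrak{m}_t$, and replace $B$ by $B+\frac{\lambda}{r}\sum\pi^*G_j$. This preserves the hypotheses, creates $S$, and does not decrease the numbers $b(E_i)$.

Let $f\colon Y\to X$ be a log resolution on which the $E_i$ and $S$ appear, and write $K_Y+\Theta=f^*(K_X+B)$. Set $W:=S$ if $\dim T>0$, and $W:=Y$ if $T$ is a point. In both cases $f(W)\subseteq X_t$. Let $\mu$ be the weight on $Y$ with value $\mu_i$ on $E_i$ and $0$ elsewhere. We fix a general very ample divisor $A$ on $Y$, and an effective divisor $F$ such that $A+F\sim q f^*H$ for some $q>0$.

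Let $\varepsilon>0$ be rational. Since $-(K_X+B+H)$ is $\pi$-nef, there is an effective Cartier divisor $M$ on $T$, not containing $t$, such that
$$A_{\varepsilon}:=-f^*(K_X+B+H)+\varepsilon A+f^*\pi^*M$$
is ample (if $T$ is a point, $M=0$). The divisor $\Theta-\varepsilon A-f^*\pi^*M$ is adapted to $W$, and its sum with $K_Y+f^*H+A_{\varepsilon}$ is zero. By Lemma \ref{truncate} and Prop.~\ref{key}, there is a $\Q$-divisor $\Theta_{\varepsilon}\leq\Theta^+$, which agrees with $\Theta$ near the generic point of $W$, such that
$$K_Y+\Theta_{\varepsilon}+f^*H+A_{\varepsilon}\sim_{\Q}0\quad\text{and}\quad\mu(\Theta_{\varepsilon})\leq\eta.$$

It remains to see that $\Theta_{\varepsilon}$ is close to $\Theta$ along the $E_i$. We have
$$\Theta-\Theta_{\varepsilon}+\varepsilon F\ \sim_{\Q}\ f^*(\varepsilon qH+\pi^*M).$$
Hence the left-hand side equals $f^*N_{\varepsilon}$ for a $\Q$-Cartier divisor $N_{\varepsilon}\sim_{\Q}\varepsilon qH+\pi^*M$ on $X$. The divisor $N_{\varepsilon}$ is effective, because $\Theta-\Theta_{\varepsilon}\geq-\Theta^-$ and $\Theta^-$ is $f$-exceptional. Moreover $\ord_SN_{\varepsilon}=\varepsilon\ord_SF$.

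By Rem.~\ref{izumi} there is a constant $\gamma$, independent of $\varepsilon$, such that $\ord_{E_i}N_{\varepsilon}\leq\gamma\varepsilon$ for all $i$. Thus the coefficient of $E_i$ in $\Theta_{\varepsilon}$ is at least $b(E_i)-\gamma\varepsilon$, and
$$\sum_i\mu_i\bigl(b(E_i)-\gamma\varepsilon\bigr)\leq\mu(\Theta_{\varepsilon})\leq\eta.$$
Letting $\varepsilon\to0$ we get \eqref{weighted}.\qed

\subsection*{Proofs of the remaining statements}

\begin{proof}[Proof of Corollary \ref{mass}]
Apply Th.~\ref{main} to the components $D_1,\dotsc,D_m$ of $B$ which meet $X_t$. In case $(b)$ at most $n$ of them pass through any point, so Cor.~\ref{disjoint} gives the statement.

In case $(a)$, at every point $x$ where the $\Q$-factorial pair $(X,B)$ is log canonical we have $\sum_{D_i\ni x}b_i\leq n$, by \cite[Th.~18.22]{flips}. Therefore
$$\sum_ib_i^2\leq\sum_ib_i\,p(D_i)=\sum_xp(x)\sum_{D_i\ni x}b_i\leq n.\qedhere$$
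\end{proof}

\begin{proof}[Proof of Corollary \ref{fibers}]
Apply Cor.~\ref{mass} with $H=-K_X$ and $B=c\,\pi^*t$. In the snc case we have $c=1/\max m_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{adjoint}]
Let $D_1,\dotsc,D_m$ be the components of $B$. Let $\mathcal{K}\subset\R^m$ be the compact convex set of divisors $B'$ with $0\leq B'\leq B$ and $K_X+B'+H$ pseudo-effective. For $x\in X$, let $\chi_x\in\{0,1\}^m$ record which $D_i$ contain $x$.

Suppose that $\mathcal{K}$ is disjoint from $\operatorname{conv}\{\chi_x\}-\R_{\geq0}^m$. Then there is a weight $\mu$ with $\min_{\mathcal{K}}\mu>\max_x\mu[x]$. For every rational $\varepsilon>0$ the divisor $K_X+B+(1+\varepsilon)H$ is big, so Prop.~\ref{key} applies with $W=Y=X$ and $A=\varepsilon H$. It gives a boundary $B_{\varepsilon}\leq B$ such that $K_X+B_{\varepsilon}+(1+\varepsilon)H$ is pseudo-effective and $\mu(B_{\varepsilon})\leq\max_x\mu[x]$. A limit point of the $B_{\varepsilon}$ for $\varepsilon\to0$ lies in $\mathcal{K}$, a contradiction.

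This gives $B'$ and $p$. Since at most $n$ components pass through a point, $\sum b_i'\leq\sum p(D_i)\leq n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fano}]
Let $\varphi$ be a non-constant regular function on $X\smallsetminus D$, and $S$ a component of $D$ along which $\varphi$ has a pole of maximal order $d$. Let $B$ be the polar divisor of $\varphi$ divided by $d$. Then $B$ is a boundary, $S$ is a stratum of $B$, and $S\not\subset\SB(B)$.

We apply Prop.~\ref{key} with $Y=X$, $W=S$, $H=-K_X$, $A=\varepsilon H$, and weight $1$ on each $D_i$. For every rational $\varepsilon>0$ we get a boundary $B'\leq B$ such that $S$ has coefficient $1$ in $B'$, the coefficients of $B'$ have sum at most $n$, and $S\not\subset\SB(B'+\varepsilon H)$.

The Cox ring of $X$ is finitely generated \cite[Cor.~1.3.2]{BCHM}. As in step \ref{s1}, it follows that the pairs $(B',\varepsilon)$ with these properties and $0\leq\varepsilon\leq1$ are the rational points of a rational polytope. Hence there is such a pair with $\varepsilon=0$.

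For $k$ sufficiently divisible, let $M$ be $kB'$ minus the fixed part of $|kB'|$. Then $0\leq M\leq kB'$, and $S$ has coefficient $k$ in $M$. Thus $\max m_i=k$ and $\sum m_i\leq kn$.
\end{proof}

\begin{remark}\label{toric}
When $X$ is toric, $T$ is a point, and $B=\sum b_iD_i$ is invariant, the measure of Th.~\ref{main} for the divisors $D_i$ can be seen directly. Since $-(K_X+B+H)$ is nef, the polytope of $H$ contains a point at lattice distance at most $1-b_i$ from the $i$-th facet, for every $i$. Write this point as a convex combination of the vertices, and regard the coefficients as a measure $p$ on the fixed points. As $H$ is Cartier, a vertex not lying on a facet is at distance at least $1$ from it. Hence $1-p(D_i)\leq1-b_i$.
\end{remark}

\begin{remark}
The log canonical hypothesis in Th.~\ref{main} cannot be dropped, even if we only consider divisors with $b(E)\leq1$. Let $X=\pr_{\pr^1}(\ol^{\oplus2}\oplus\ol(e))$ with $e\geq1$, with tautological class $\xi$ and fiber $F$, and let $S$ be the divisor in $|\xi-eF|$. Take $B=2S+F_0+\dotsb+F_e$, where the $F_i$ are distinct fibers. Then $-(K_X+B)\sim\xi+F$ is ample and Cartier, while $B$ has $e+1$ disjoint components of coefficient $1$.
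\end{remark}

\begin{remark}
Let $X$ be a Fano manifold with $-K_X\sim rH$ and $r\geq2$, and let $B=\sum b_iD_i$ be a boundary with snc support such that $-(K_X+B)$ is nef. Applying Cor.~\ref{mass} to $(1-\frac1r)B$ we get
$$\sum b_i\leq\frac{r}{r-1}\,n,$$
with equality for the toric boundary of a product of copies of $\pr^{r-1}$. For $r=1$ the toric case \cite{vertices} suggests the bound $3n$, which our argument does not give.
\end{remark}

\end{document}
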